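# Rare frequency clusters and the scaling of chaos in weakly coupled phase oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the incoherent Kuramoto model indicate that the largest Lyapunov exponent decays as $\ln N/N$ for random frequencies and as $1/N$ for regular ones. We derive the logarithm from rare clusters of frequencies whose local density exceeds the synchronization threshold. We obtain its prefactor in closed form and, for independent spacings, the coupling at which it appears. These laws are proved for a family of exact incoherent trajectories of the full model. In the quasiperiodic model with random phases they are proved for finite-time exponents, and as upper bounds for the asymptotic exponent. Finally, we prove that the exponent of every trajectory of the full model is bounded by a negative power of $N$ throughout the incoherent phase.

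## I. Introduction

A large population of oscillators that fails to synchronize looks, macroscopically, like a set of independent rotators. The residual interaction nevertheless sustains a weak form of chaos. The standard setting for its study is the Kuramoto model [1],

$$\dot\theta_j=\omega_j+\frac gN\sum_{k=1}^N\sin(\theta_k-\theta_j),\tag{1}$$

with a coupling $g>0$ below the critical value $g_c$.

The available information on the largest Lyapunov exponent (LLE) $\lambda$ is mostly numerical. Popovych *et al.* [2] found $\lambda\sim1/N$ for equispaced frequencies, although even the vanishing of $\lambda$ has been debated [3,4]. Carlu, Ginelli and Politi [4] distinguished two classes, $\lambda\sim\ln N/N$ (class I) and $\lambda\sim1/N$ (class II). They observed both in Eq. (1) and in a quasiperiodic model with freely rotating phases. Their stochastic theory does not produce the logarithm, and they left open what determines the class. Recent work still measures the decay of $\lambda$ numerically [5]. The analytical stability theory of incoherence [6,7] concerns $N=\infty$.

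In this paper we derive, for independent frequencies, the law

$$\lambda\simeq c_*\frac{\ln N}{N},\qquad c_*=\frac{g\,I_0(b)}{4b\,I_1(b)},\qquad e^bI_0(b)=\frac{g_c}{g},\tag{2}$$

where $I_0,I_1$ are modified Bessel functions. For independent spacings with smallest possible value $\gamma_0/N$, class II gives way to class I at

$$g_G=2\gamma_0/\pi .\tag{3}$$

The class therefore depends on the coupling as well as on the frequencies.

We prove these statements for the asymptotic LLE on certain invariant tori of Eq. (1), which exist once neighboring frequencies are merged in triplets. In the quasiperiodic model, with unmodified frequencies and random phases, we prove them for the growth rate over any sufficiently large fixed number of $e$-folding times. For the asymptotic LLE of that model we prove the upper bounds. For typical trajectories of Eq. (1) we obtain only a weaker bound, which however holds for all initial conditions.

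The mechanism is of the rare-region type introduced by Lifshitz and Griffiths [8]. The associated eigenvalue problem is a rank-one non-Hermitian perturbation. For GUE levels, Fyodorov *et al.* [9] argued that its extreme eigenvalues lie at a distance $\ln N/N$ from the unperturbed spectrum.

Section II introduces the notation and the frequency setups. Section III treats the rare clusters and the exact trajectories. Section IV is devoted to the quasiperiodic model and Section V to arbitrary trajectories. Open problems are collected in Section VI, and one technical estimate is given in the Appendix.

## II. The model

Let $x_j=e^{i\theta_j}$, $\epsilon=g/2N$, $L=\ln N$ and $h=\epsilon\sum_jx_j$. Thus $|h|=gR/2$, where $R$ is the order parameter. Equation (1) becomes $\dot x_j=i\omega_jx_j+h-\bar hx_j^2$, and a tangent vector obeys

$$\dot u_j=a_ju_j+2\,\mathrm{Re}(\bar x_jw),\qquad a_j=-2\,\mathrm{Re}(h\bar x_j),\qquad w=\epsilon\sum_kx_ku_k .\tag{4}$$

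We use the norm $\|u\|^2=\epsilon\sum|u_j|^2$ and its scalar product. The propagator of Eq. (4) is $U(t)$, and $\lambda=\limsup t^{-1}\ln\|U(t)\|$. Trivially $\|U(t)\|\le e^{2gt}$.

For a function of time, $\hat f(\nu)=\int fe^{-i\nu t}dt$, and $\|f\|_I$ is the $L^2$ norm on the interval $I$. Constants $C$ do not depend on $N$. "With high probability" (whp) means with probability tending to one as $N\to\infty$.

### A. Frequency setups

The density $P(\omega)$ is even, maximal at the origin and Lipschitz near it. We set $P_0=P(0)$ and assume $g<g_c=2/\pi P_0$. Three families cover the setups of Ref. [4].

- *Independent frequencies*, drawn from $P$.
- *Regular frequencies*, placed at equispaced quantiles of $P$. For uniform $P$, each may be displaced by up to half a spacing.
- *Independent spacings* $\gamma_j/N$. The $\gamma_j$ are positive and identically distributed, with unit mean, a finite exponential moment and essential infimum $\gamma_0$. The set is shifted and rescaled to fill $[-1/2,1/2]$, so that $P_0=1$.

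Let $\#J$ be the number of frequencies in an interval $J$. In both random setups, Bernstein's inequality and a union bound give, whp and for all $J$,

$$\Big|\#J-N\int_JP\Big|\le C\big(L+\sqrt{NL|J|}\big).\tag{5}$$

All setups therefore satisfy

$$\#J\le\rho N|J|+K,\qquad \kappa\equiv\pi g\rho/2<1 .\tag{6}$$

In the random ones, $K=O(L)$ for any $\rho>P_0$. In the regular one, $\rho=P_0$ and $K=2$.

We also need that for every $\delta>0$ there is $y>0$ such that, whp,

$$\#J\le\delta L\quad\text{whenever }|J|\le yL/N.\tag{7}$$

In the random setups, Chernoff's bound gives a violation starting at a given frequency a probability $\varepsilon(y)^{\delta L}$ at most, with $\varepsilon(y)\to0$ as $y\to0$. A union bound then gives Eq. (7).

### B. The smoothed density

Define

$$G(s)=\epsilon\sum_j\frac1{s-i\omega_j},\qquad D(y)=\max_\nu\mathrm{Re}\,G(y+i\nu).$$

Up to a factor $\pi g/2$, $D(y)$ is the peak of the empirical density smoothed by a Lorentzian of width $y$. It decreases with $y$. Writing the Lorentzian as a superposition of indicators of intervals, Eq. (6) gives

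$$D(y)\le\kappa+\epsilon K/y .\tag{8}$$

For $f$ supported in an interval $I$, and any $y>0$, we have the large-sieve inequality

$$\epsilon\sum_j|\hat f(\omega_j)|^2\le2D(y)\,e^{2y|I|}\,\|f\|_I^2 .\tag{9}$$

To see this, let $I$ start at zero and let $F$ be the transform of $fe^{yt}$. Then $|\hat f(\omega_j)|^2=|F(\omega_j-iy)|^2$ is bounded by the Poisson average of $|F|^2$ on the real axis. Summing over $j$ and using Plancherel's identity gives Eq. (9).

## III. Rare clusters

The equation $G(s)=1$ is the dispersion relation of the incoherent state [6], evaluated on the actual sample. Let $\sigma$ be the largest real part of its roots. Clearly $D(y)<1$ implies $\sigma<y$, so that

$$\sigma\le\epsilon K/(1-\kappa).\tag{10}$$

We first show that $N\sigma/L\to c_*$ in probability for independent frequencies.

### A. Upper bound

Put $y=cL/N$ and $\varphi(x)=1/(1+x^2)$, so that $\mathrm{Re}\,G(y+i\nu)=(\epsilon/y)\sum_j\varphi((\omega_j-\nu)/y)$. The substitution $x=\tan(\vartheta/2)$, followed by an integration in $b$, gives

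$$\int\varphi\, e^{2b\varphi}dx=\pi e^bI_0(b),\qquad\int(e^{2b\varphi}-1)\,dx=2\pi be^b[I_0(b)-I_1(b)].\tag{11}$$

Choose $b$ as in Eq. (2). Since $P\le P_0$, Markov's inequality for $\exp(2b\sum\varphi)$ yields

$$\mathrm{Prob}\{\mathrm{Re}\,G(y+i\nu)\ge1-\delta\}\le N^{-c/c_*+4bc\delta/g}.$$

The maximum over $\nu$ lies within $y$ of some frequency, because elsewhere every term is convex. Moreover $|\partial_\nu\ln\mathrm{Re}\,G|\le1/y$. It thus suffices to test the $O(N)$ points $\omega_j+k\delta y$ with $|k|\le1/\delta$. For each point we condition on $\omega_j$, whose own contribution is $O(1/L)$. Taking $\delta$ small, we find that for every $c>c_*$ there is $d<1$ such that, whp,

$$D(cL/N)\le d.\tag{12}$$

### B. Optimal fluctuation

Use the variable $x=(\omega-\nu_0)N/L$ around a point $\nu_0=o(1)$. Suppose that on $|x|\le B$ the counting measure, divided by $L$, approaches an even density $\varrho$ that equals $P_0$ outside a fixed compact set. Locally uniformly in $\mathrm{Re}\,s>0$,

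$$G(i\nu_0+sL/N)=G_\varrho(s)+O(B^{-1/2})+o(1),\qquad G_\varrho(s)=\frac g2\int\frac{s\,\varrho(x)\,dx}{s^2+x^2}.$$

Indeed, the smooth density $P$ contributes $g/g_c+o(1)$, since its Hilbert transform vanishes at the origin. The fluctuations in $|x|>B$ contribute $O(B^{-1/2})$, by Eq. (5) and an integration by parts.

Now $G_\varrho(+\infty)=g/g_c<1$. If $G_\varrho(c)>1$, then $G_\varrho=1$ has a real root larger than $c$. For large $B$, Rouché's theorem gives $\sigma>cL/N$.

It remains to find such a window. For a Poisson sample of intensity $NP$, the counts in small subintervals are independent Poisson variables. A window therefore shows the profile $\varrho$, to any fixed accuracy, with probability at least $N^{-\mathcal I-o(1)}$, where

$$\mathcal I=\int[\varrho\ln(\varrho/P_0)-\varrho+P_0]\,dx .$$

The range $|\omega|<1/L$ contains $N^{1-o(1)}$ disjoint windows. If $\mathcal I<1$, they all fail with probability at most $\exp(-N^{1-\mathcal I-o(1)})$. Conditioning on exactly $N$ points multiplies this by $O(\sqrt N)$ only.

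For $\varrho=P_0e^{2b\varphi(x/c)}$, Eq. (11) gives $G_\varrho(c)=1$ and $\mathcal I=c/c_*$. If $c<c_*$, we can increase $b$ slightly and truncate the tails, obtaining $G_\varrho(c)>1$ with $\mathcal I<1$. Together with Eq. (12), this proves $N\sigma/L\to c_*$.

### C. Independent spacings

If $g<g_G$, Eq. (6) holds whp with $K=1$ and $\rho$ slightly above $1/\gamma_0$. Hence $\sigma=O(1/N)$.

If $g>g_G$, choose $\gamma_1$ with $\gamma_0<\gamma_1<\pi g/2$. By Cramér's theorem [10], $\beta L$ consecutive spacings form a plateau of density $1/\gamma_1$ with probability at least $N^{-\beta r-o(1)}$, with a finite rate $r$. Take $\beta r<1$. Then whp one of the $N^{1-o(1)}$ independent blocks near the band center contains this plateau, surrounded by typical spacings.

For this profile $G_\varrho(0^+)=\pi g/2\gamma_1>1$. The preceding argument and Eq. (10) give $c_1\le N\sigma/L\le c_2$ whp, with positive constants $c_1,c_2$.

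### D. Exact incoherent trajectories

Let $N$ be a multiple of three. Order the frequencies and replace each consecutive triplet by three copies of its middle member. The counting function changes by at most one, so $G$ changes by at most $\pi\epsilon/\mathrm{Re}\,s$. This is $O(1/L)$ on the scale used above. All the preceding conclusions remain valid, with $K+2$ in place of $K$.

Give the members of each triplet phases that differ by $2\pi/3$. Then $h\equiv0$, and free rotation solves Eq. (1) exactly. These solutions fill a torus of dimension $N/3$.

Within a triplet $\sum x_j=\sum x_j^2=0$. By Eq. (4), the sum of the $u_j$ over the $m$th triplet is constant, while $V_m=\frac13\sum x_ju_j$ obeys

$$\dot V_m=i\omega_mV_m+3\epsilon\sum_nV_n .$$

The eigenvalues off the imaginary axis are the roots of $G=1$. The real parts of the $N/3$ eigenvalues add up to $g/2$. Therefore

$$\lambda=\sigma\ge3g/2N .$$

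On these trajectories, Eq. (2) holds for independent frequencies, and $\lambda$ is of exact order $1/N$ for regular ones. For independent spacings its order is $1/N$ below $g_G$ and $\ln N/N$ above.

## IV. Quasiperiodic dynamics

We return to the unmodified frequencies. As in Ref. [4], we insert $x_j(t)=x_j(0)e^{i\omega_jt}$ in Eq. (4), with independent uniform initial phases. No term of Eq. (4) is dropped. Let

$$\Lambda(\tau)=\tau^{-1}\ln\|U(\tau N/L)\|$$

be the finite-time exponent in units of $L/N$. In this section $\lambda$ is averaged over the initial phases. For rationally independent frequencies this average is also the almost sure value.

The result is the following. For independent frequencies, every $\delta>0$ and every fixed $\tau\ge\tau_0(\delta)$, whp

$$|\Lambda(\tau)-c_*|\le\delta,\qquad\lambda\le(c_*+\delta)\frac{\ln N}N .\tag{13}$$

For regular frequencies, and for independent spacings with $g<g_G$, the same holds with $c_*$ replaced by zero. For independent spacings with $g>g_G$, $\Lambda(\tau)$ lies between two positive constants independent of $\tau$, and $\lambda=O(L/N)$.

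For the proof we fix the frequencies and measure time in units of $N/L$, so that $\epsilon=g/2L$. Choose $c$ with $D(c)\le d<1$. By Eqs. (12) and (8), we may take any $c>c_*$ in the first case, any $c>0$ in the second, and a large $c$ in the third. By Eq. (7), the constant in Eq. (9), with $y=1/|I|$, is $o(|I|)$ for long intervals, uniformly in large $N$.

### A. Phase fluctuations

The random phases will be controlled through two signals and their windowed transforms,

$$Z_l(t)=\epsilon\sum_jx_j(0)^le^{i\omega_jt},\qquad \hat Z_l^I(\nu)=\int_IZ_le^{-i\nu t}dt,\qquad l=1,2 .$$

Note that $Z_1=h$. Hoeffding's inequality gives

$$\mathrm{Prob}\Big\{\Big|\int Z_l\bar f\,dt\Big|>z\Big\}\le4\exp\Big(-\frac{Lz^2}{2g\,\epsilon\sum_j|\hat f(\omega_j)|^2}\Big).\tag{14}$$

Consequently, with probability $1-O(N^{-2})$,

$$|\hat Z^I_l(\nu)|\le C|I|^{1/2}\tag{15}$$

for all $\nu$ and all intervals $|I|\le1$ in a fixed time range. The constant does not depend on that range. The bound is trivial if $|I|<N^{-2}$, or if $\nu$ is farther than $N^3$ from every frequency. The remaining cases follow from Eqs. (9) and (14) on a net of polynomial size.

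These transforms are typically small, but they reach values of order one at some frequencies. We must show that a tangent vector cannot profit from many such events in succession.

Divide time into $n$ slots of length $T\ge1$, and the frequency axis into unit cells. Fix a threshold $\delta'$. Call a cell *active* in slot $k$ if $|\hat Z_l^I(\nu)|>\delta'$ for some $l$, some $\nu$ in the cell and some $I\subset[l(k-1)T,lkT]$. Let $M=e^{\sqrt L}$ and $\beta>0$. With probability $1-O(N^{-2})$, every band of $M^2$ consecutive cells has two properties:

(a) it contains a bounded number of active cells;

(b) it is active in at most $\beta n$ slots, provided $n\ge n_0(T,\delta',\beta)$.

To prove this, note that $|\hat Z_l^I(\nu)|$ is uniformly continuous in the endpoints of $I$, by Eq. (15). It is also uniformly Lipschitz in $\nu$, since $\hat Z_l^I$ is a bounded function of exponential type. Each active cell therefore has a witness $f=\pm1_Ie^{i\nu t}$ or $\pm i1_Ie^{i\nu t}$ with $\mathrm{Re}\int Z_l\bar f>\delta'/4$. Here $I$ and the position of $\nu$ in its cell come from a list of size independent of $N$.

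Apply Eq. (14) to a sum of $r$ witnesses with the same $l$. For (a), take them in distinct cells, with the same $I$ and the same position. By Parseval's identity the sum has squared norm $O(r)$. The probability is then at most $4N^{-r/C}$.

For (b), take $r\ge\beta n/2$ witnesses in distinct slots. The squared norm is at most $2Tr$, and the probability is at most $4N^{-r/o(n)}$.

In both cases the exponent can be made as large as we wish. There are at most $N^5$ relevant bands, and $N^{o(1)}$ choices within each. A union bound proves (a) and (b).

### B. Structure of the propagator

Regard $w$ as an input to the first equation in (4), and set

$$p_j(t)=2\,\mathrm{Re}\int_0^t\bar x_jw\,dt',\qquad v=u-u(0)-p .$$

The definition of $w$ becomes the Volterra equation

$$w=w_0+\mathcal Kw+\mathcal Hw+\mathcal E(u(0),w).\tag{16}$$

Here $\mathcal K$ is the causal convolution with Laplace transform $G$, and

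$$w_0=\epsilon\sum_j x_j(t)u_j(0),\qquad\mathcal Hw=\int_0^tZ_2(t+t')\bar w(t')\,dt',\qquad\mathcal E=\epsilon\sum_jx_jv_j .$$

Call a *word* a finite product of the following real-linear operations:

- multiplication by $1_I(t)$ or $1_I(t)e^{\pm ct}$, with $I$ bounded;
- the sampling $f\mapsto\widehat{1_If}(\omega_j)$, or its adjoint;
- complex conjugation of $u_j$ or $\hat f(\nu)$, or their multiplication by a bounded function of $j$ or $\nu$.

A word is *marked* if one of its multipliers is bounded pointwise by $C|\hat Z_l^I|$ for some $l,I$. An operator is *admissible* if it can be approximated in norm, to any accuracy, by finite sums of words. Their number, lengths and factor norms must be bounded independently of $N$. The operator is called marked if these words can be chosen marked.

Let $\Pi_m$ project onto the $m$th cell. Each elementary operation has blocks of norm at most $C/(1+|m-m'|)$. Every word $W$ thus satisfies

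$$\|\Pi_mW\Pi_{m'}\|\le C\,\frac{\ln^C(2+|m-m'|)}{1+|m-m'|}.\tag{17}$$

In the Appendix we derive three facts from Eq. (15), valid on one slot. The maps from $(u(0),w)$ to $v(T)$ and to $\mathcal E$ are marked. Equation (16) has a uniformly bounded solution operator. Finally,

$$U(T)=U_0+U_1,\qquad\|U_0\|\le C_0Te^{cT},\tag{18}$$

where $U_0$ is admissible, $U_1$ is marked, and $C_0$ does not depend on $T$.

### C. Upper bound

In slot $k$, approximate $U_1$ within distance one by a sum of marked words. In each word, split the marked multiplier into its parts on active and inactive cells. For small $\delta'$, the inactive parts have total norm at most one. The slot propagator is then $V_k+B_k$, with

$$\|V_k\|\le\Theta\equiv C_0Te^{cT}+2,\qquad\|B_k\|\le C_T .$$

Here $V_k$ is admissible, and each word in $B_k$ contains the projection onto the cells active in slot $k$.

Expand the product of the $n$ propagators. Consider a term with more than $\beta n$ factors $B_k$, and approximate its $V_k$ by sums of words. Between two successive active projections, discard all transitions longer than $M$ cells. By (a), Eq. (17) and Schur's test, the error is $O(L^C/M)=o(1)$.

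What remains requires active cells from more than $\beta n$ slots within $nM$ cells of each other. It vanishes by (b). All such terms therefore tend to zero as $N\to\infty$.

Choose $\beta$ so that $C_T^\beta\le2$. The other terms then add up to at most $(4\Theta)^n$. An incomplete last slot contributes a bounded factor. For every sufficiently large fixed $\tau$ we obtain

$$\Lambda(\tau)\le c+C\,T^{-1}\ln(2T)$$

with probability $1-O(N^{-2})$, and $T$ is arbitrary.

Free rotation preserves the uniform measure on the phases. By subadditivity, $N\lambda/L$ is at most the mean of $\Lambda(\tau)$. The exceptional event contributes $o(1)$, because $\Lambda\le2gN/L$. This proves all the upper bounds.

### D. Lower bound

The uniform vector is invariant, so $\Lambda\ge0$. This settles the cases where $c_*$ is replaced by zero. In the other cases, Section III provides a root $s=\sigma+i\nu_0$ whose real part, in the present units, is bounded away from zero and infinity. Take

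$$w=e^{st},\qquad u_j^0(t)=2\,\mathrm{Re}\,\frac{\bar x_j(t)\,e^{st}}{s-i\omega_j},\qquad u(0)=u^0(0).\tag{19}$$

Then $u^0=u(0)+p$. Since $G(s)=1$,

$$\epsilon\sum_jx_ju_j^0=w+e^{\bar st}\,\epsilon\sum_j\frac{x_j^2}{\bar s+i\omega_j}.$$

The real part of $G(s)=1$ reads $\epsilon\sum|s-i\omega_j|^{-2}=1/\sigma$. The last term thus has mean square $e^{2\sigma t}\epsilon/\sigma\to0$. Similarly, $\|u^0(t)\|^2=2e^{2\sigma t}/\sigma+o(1)$ in probability.

Use a single slot of length $\tau$. The part of $(u(0),w)$ lying farther than $B$ cells from $\nu_0$ has norm $O(B^{-1/2})$. Since $\nu_0$ does not depend on the phases, Eq. (14) shows that whp no cell within $M$ of it is active, for any fixed $\delta'$. By (a) and Eq. (17), every marked operator then maps $(u(0),w)$ to $o(1)$ in probability.

It follows that $v(\tau)\to0$ and that $w$ solves Eq. (16) up to $o(1)$. The exact solution is therefore $u^0(\tau)+o(1)$. Hence $\|U(\tau)\|\ge e^{\sigma\tau}-o(1)$, which completes the proof.

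## V. Arbitrary trajectories of the full model

We return to Eq. (1) and to the original units. Assume only Eq. (6), and let $\eta=K/N$. We show that for every initial condition

$$\langle R^2\rangle_t\le\frac{2\eta}{(1-\kappa)^2},\qquad\lambda\le C_{g,\kappa}\times\begin{cases}\eta^{1/2},&\kappa<1/2,\\ \eta^{1/4},&\kappa<1,\end{cases}\tag{20}$$

where $\langle\cdot\rangle_t$ is the upper limit of time averages. In particular $\lambda\to0$ for all $g<g_c$. For regular frequencies, the first inequality has the familiar $1/N$ size of incoherent fluctuations [11].

### A. Order parameter

Given the actual field $h(t)$, solve the Ott–Antonsen equation [12] at a complex frequency $\zeta=\omega+iy$, with $y\ge0$:

$$\dot\alpha=i\zeta\alpha+h-\bar h\alpha^2,\qquad\alpha(0)=0 .$$

This is an auxiliary variable, and no ansatz is made on the phases. With $r=|\alpha|<1$,

$$\Gamma(\zeta)\equiv2\,\mathrm{Re}\int_0^T\bar h\alpha\,dt=-\ln[1-r(T)^2]+2y\int_0^T\frac{r^2\,dt}{1-r^2}.$$

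Thus $\Gamma$ is nonnegative, bounded and harmonic, and is the Poisson integral of its boundary values. Since $y\alpha\to h$ as $y\to\infty$, we have $\int\Gamma(\omega)d\omega=2\pi\int_0^T|h|^2dt$. This is the known nonlinear Plancherel identity [13]. It implies

$$\epsilon\sum_j\Gamma(\omega_j+iy)\le2D(y)\int_0^T|h|^2dt .\tag{21}$$

At $\zeta=\omega_j+iy$, the variable $\xi=\alpha\bar x_j$ obeys $\dot\xi=-y\xi+(1-\xi)(h\bar x_j+\bar h\alpha)$. Divide by $1-\xi$ and integrate:

$$2\,\mathrm{Re}\int_0^Th\bar x_j\,dt=-\Gamma-\ln|1-\xi(T)|^2+2y\,\mathrm{Re}\int_0^T\frac{\xi\,dt}{1-\xi}\le\Gamma+yT+\ln4 .$$

We used $|1-\xi|\ge(1-r^2)/2$ and $2r/(1-r)\le1+4r^2/(1-r^2)$. Multiply by $\epsilon$ and sum over $j$. The left side becomes $2\int|h|^2$. For $D(y)<1$, Eq. (21) then gives

$$\int_0^TR^2dt\le\frac{yT+\ln4}{g[1-D(y)]}.\tag{22}$$

The choice $y=g\eta/(1-\kappa)$ in Eq. (8) proves the first bound in Eq. (20).

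The argument also applies at $N=\infty$, where $D\le g/g_c$ and we may let $y\to0$. It gives $\int_0^\infty R^2dt<\infty$ for all $g<g_c$. Dietert [7] obtained this for $g<2/\int_0^\infty|\hat P|$, a condition that excludes, for example, uniform $P$.

### B. Lyapunov exponent

Fix a small $\delta$. We may assume $\sqrt\eta\le\delta$, since $\lambda\le2g$. Cut time into intervals with $\int_I(|h|+\sqrt\eta)\,dt=\delta$. By the bound just proved, there are $O(\sqrt\eta)$ of them per unit time. On each, the constant in Eq. (9), with $y=\sqrt\eta$, is at most $2\kappa+O(\delta)$.

Place the time origin at the start of $I$. For a subinterval $J$, let $W=\|w\|_J$ and $Q_j=\int_J\bar x_j(0)e^{-i\omega_jt}w\,dt$. Then

$$\|2\,\mathrm{Re}\,Q\|^2=2\|Q\|^2+2\,\mathrm{Re}\,\epsilon\sum_jQ_j^2\le4\mu W^2\tag{23}$$

holds with $\mu=2\kappa+O(\delta)$. Since $|\dot\theta_j-\omega_j|\le2|h|$, an integration by parts shows that $\int_J\bar xw\,dt$ differs from $Q$ by $O(\delta W)$ in norm.

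Suppose that $\|u\|$ starts at one and reaches its maximum $X$ at the end of $J$. Integrating Eq. (4) gives

$$X-1\le2\sqrt\mu\,W+O(\delta)(W+X).$$

On the other hand, $d\|u\|^2/dt=4|w|^2+2\langle u,au\rangle$ gives $2W\le[1+O(\delta)]X$. Hence $X\le[1-\sqrt\mu-O(\delta)]^{-1}$ if $\mu<1$. For $\kappa<1/2$, each interval therefore amplifies by a bounded factor, and $\lambda\le C\sqrt\eta$.

For $\kappa<1$, subdivide $I$ into pieces with $\int_J(|Z_2(2t)|^2+\sqrt\eta)\,dt\le\delta\eta^{1/4}$. The adjoint of Eq. (9) gives $\int_I|Z_2(2t)|^2dt\le C$, so $O(\eta^{-1/4})$ pieces suffice. On each of them, by Cauchy–Schwarz,

$$\Big|\epsilon\sum_jQ_j^2\Big|=\Big|\iint_{J\times J}\bar Z_2(t+t')w(t)w(t')\,dt\,dt'\Big|\le\sqrt2\,\delta W^2 .$$

Thus Eq. (23) holds with $\mu=\kappa+O(\delta)$. There are $O(\eta^{1/4})$ pieces per unit time, and Eq. (20) follows.

## VI. Conclusions

A random sample of $N$ frequencies contains clusters of order $\ln N$ oscillators that are locally above threshold. In the settings of Sections III and IV, their instability produces the logarithm and fixes its prefactor. Equation (2) depends on $P$ only through $g_c$. It gives $c_*\approx0.90\,g$ at $g=0.4g_c$, and diverges as $g/[2(1-g/g_c)^2]$ at the transition.

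The growing vector (19) has a Lorentzian weight spread over $O(\ln N)$ oscillators, and its components follow the phases $\theta_j$. These are the localization and the weak synchronization reported in Ref. [4].

A gap in the spacings removes the logarithm only below $g_G$. The gapped distribution assigned to class II in Ref. [4] has $\gamma_0=0.2$, so that $g_G\approx0.13$, and it was simulated at $g=0.4$. By our criterion it belongs to class I. The required runs of short spacings are rare, which may explain why the logarithm was not seen.

Two questions remain open. In the quasiperiodic model, a lower bound at infinite time requires excluding systematic cancellations between successive time windows. For typical trajectories of Eq. (1), the clusters should saturate nonlinearly. We expect this to reduce the prefactor while preserving the scale $\ln N/N$, but for such trajectories we have proved only Eq. (20).

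## Appendix: Expansion of the propagator

We work on $[0,T]$ in the units of Section IV and assume Eq. (15). Constants may depend on $T$. The triangle $t'<t$ in $I\times I$ is a union of squares $J_-\times J_+$, where $J_\pm$ are the halves of a dyadic subinterval $J$ of $I$. Intervals of equal length $\ell$ form a generation.

**1. The operator $\mathcal H$.** On one square, $\mathcal H$ cuts off to $J_-$, conjugates the transform, multiplies it by $\hat Z_2^{J_-+J_+}$, and cuts off to $J_+$. This is a marked word of norm at most $C\sqrt\ell$. The squares of one generation act on disjoint intervals, so their sum obeys the same bound. Summing over generations shows that $\mathcal H$ is marked and that $\|1_I\mathcal H1_I\|\le C|I|^{1/2}$.

**2. An iterated integral.** Let $\Psi_j=\int_0^ta_j\,dt'$, and let $\Delta$ denote an increment over $I=[t_0,t_1]$. Products of vectors are taken componentwise. We have

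$$|\Delta\Psi_j|\le2|\hat Z_1^I(\omega_j)|\le C|I|^{1/2},\qquad\|\Delta p\|\le C\|w\|_I .$$

Define $A_I=\int_I[\Psi-\Psi(t_0)]\,dp$. Explicitly, with $t,t'\in I$,

$$A_{I,j}=-2\,\mathrm{Re}\iint_{t'<t}\big[\bar h(t')e^{-i\omega_j(t-t')}+\bar x_j(0)^2h(t')e^{-i\omega_j(t+t')}\big]w(t)\,dt'dt .$$

The first term samples the correlation of $1_Ih$ and $1_Iw$, cut off to positive lags. This correlation has transform $\overline{\hat Z_1^I}\,\widehat{1_Iw}$.

On each square, the second term samples the convolution of $1_{J_-}h$ and $1_{J_+}w$. Within one generation these convolutions have disjoint supports, so their sum has norm at most $C\sqrt\ell\,\|w\|_I$.

By Eq. (9), the map $w\mapsto A_I$ is therefore marked, and

$$\|A_I\|\le C|I|^{1/2}\|w\|_I .\tag{A1}$$

**3. The vector $v$.** We use the dyadic "sewing" argument of rough-path theory [14]. Approximate $\int_Je^{-\Psi}dp$ by $e^{-\Psi(t_0)}(\Delta p-A_J)$, where $t_0$ is the left endpoint of $J$. Let the subscripts $\pm$ refer to the halves of $J$. Since $A_J=A_-+A_++\Delta_-\Psi\,\Delta_+p$, bisecting $J$ changes the approximation by

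$$e^{-\Psi(t_0)}\big[(e^{-\Delta_-\Psi}-1+\Delta_-\Psi)\Delta_+p-(e^{-\Delta_-\Psi}-1)A_+\big].$$

Its norm is at most $C|J|\,\|w\|_J$. The $k$th generation in $I$ thus contributes at most $C2^{-k/2}|I|\,\|w\|_I$. At fixed $N$ the refined sums converge to the integral. Variation of constants in Eq. (4) gives

$$u(t_1)=e^{\Delta\Psi}[u(t_0)+\Delta p-A_I]+O(|I|\,\|w\|_I).\tag{A2}$$

In particular $\sup\|u\|\le CY$, where $Y=\|u(0)\|+\|w\|$.

Iterate Eq. (A2) on a grid of mesh $\ell$. Up to an error $O(\sqrt\ell\,Y)$, this expresses $v$ at the grid points as a finite sum. Each term contains an $A_J$ or a factor $e^{\Delta\Psi}-1$. Hence $v$ is marked.

**4. The field $\mathcal E$.** For a test function $f$, define $q$ and $A^f$ as $p$ and $A$, with $f$ in place of $w$. Then $2\,\mathrm{Re}\int\bar f\mathcal E\,dt=\int\langle v,dq\rangle$. Approximate the integral over $J$ by

$$\langle v(t_0),\Delta q\rangle+\langle u(t_0),A^f_J\rangle .\tag{A3}$$

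Bisection changes this by

$$\langle\Delta_-v-u(t_0)\Delta_-\Psi,\Delta_+q\rangle+\langle\Delta_-u,A_+^f\rangle .$$

By Eqs. (A1) and (A2), the change is at most $C(|J|Y+|J|^{1/2}\|w\|_J)\|f\|_J$. The sum of the terms (A3) at mesh $\ell$ is therefore accurate to $O(\sqrt\ell\,Y\|f\|)$. Each term is marked, so $\mathcal E$ is marked.

If $u(0)=0$ and $w,f$ are supported in $I$, the expression (A3) for $J=I$ vanishes. Thus $\|1_I\mathcal E(0,1_Iw)\|\le C|I|^{1/2}\|w\|_I$.

**5. Inversion.** Since $\mathrm{Re}\,G\le d<1$ for $\mathrm{Re}\,s\ge c$, the multiplier $[1-G(c+i\nu)]^{-1}$ is causal and bounded by $1/(1-d)$. Conjugating it by $e^{ct}$ on $[0,T]$ gives $\mathcal G=(1-\mathcal K)^{-1}$. This is a word of norm at most $e^{cT}/(1-d)$.

The operator $\mathcal P=\mathcal H+\mathcal E(0,\cdot)$ is causal and marked. On a sufficiently fine partition, independent of $N$, $\mathcal{GP}$ is block triangular with diagonal blocks of norm at most $1/2$. Its powers therefore decay geometrically, uniformly in $N$. Equation (16) has the solution

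$$w=\sum_{k\ge0}(\mathcal{GP})^k\,\mathcal G\,[w_0+\mathcal E(u(0),0)] .$$

All terms except $\mathcal Gw_0$ are marked. Define $U_0u(0)=u(0)+p(T)$, evaluated with $w=\mathcal Gw_0$. By Eq. (9), the maps $u(0)\mapsto w_0$ and $w\mapsto p(T)$ have norms at most $C\sqrt T$, with $C$ independent of $T$. This proves Eq. (18).
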